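\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ee}{\varepsilon}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hp}{H_{\mathrm{pl}}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[Stochastic rotating Navier--Stokes equations]
{Unique ergodicity for Leray solutions of the stochastic Navier--Stokes equations under fast rotation}
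\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open problem whether the Leray solutions of the three-dimensional Navier--Stokes equations with additive white noise share a single stationary law at large Reynolds number. We prove that they do when the fluid rotates at a large but finite rate and is stirred in the plane of rotation by a noise of Hairer--Mattingly type. Four Brownian motions suffice at every viscosity, and the required rotation is at most cubic in the Grashof number, up to logarithms. Every Leray solution, with arbitrary three-dimensional initial data, becomes a strong solution after a random time with exponential tails, and its law converges exponentially fast to the stationary one. The proof combines an averaging argument at the level of the energy inequality with a renewal argument.
\end{abstract}

\maketitle

\section{Introduction}

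The Navier--Stokes equations with Coriolis force are the basic model of rotating turbulence. We consider them with additive noise on a flat torus $\Tb^3=\Tb^2\times(\Rb/L\Zb)$ with arbitrary periods:
\begin{subequations}\label{NSC}
\begin{align}
&\partial_tu+u\cdot\nabla u+\alpha\,e_3\times u+\nabla p=\nu\Delta u+f+\partial_tW,\\
&\nabla\cdot u=0.
\end{align}
\end{subequations}
The unknowns are the velocity $u$, which has mean zero, and the pressure $p$. The parameters $\nu,\alpha>0$ are the viscosity and the rate of rotation. The force $f$ is steady, and $W=\sum_j\sigma_j\beta_j$ for independent Brownian motions $\beta_j$. We assume that $f$ and the $\sigma_j$ are \emph{planar}, that is, horizontal and independent of $x_3$. The initial velocity is any solenoidal field of finite energy.

Leray martingale solutions of \eqref{NSC} exist globally, and so do stationary solutions \cite{FG,Fl,Ro2}. In the absence of well-posedness, the ergodic theory of the 3D equations has been developed one Markov selection at a time. Each selection has a unique invariant measure if the noise is non-degenerate \cite{DD,FR,Ro1}, or if it excites all but finitely many modes \cite{RX,ADX}. These results leave open whether different selections, or more generally different Leray solutions, have the same statistics. Without the energy inequality, uniqueness fails \cite{HZZ}. By contrast, Hairer and Mattingly \cite{HM06,HM08} showed that in 2D four Brownian motions give exponential mixing at every viscosity.

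In this work we show that, under fast rotation, the theorem of Hairer and Mattingly holds for all Leray solutions of the 3D system. We measure the forcing by the Grashof number
\begin{equation}\label{G}
G=3+\nu^{-2}\|f\|_{L^2}+\nu^{-3/2}\Big(\sum_j\|\nabla\sigma_j\|_{L^2}^2\Big)^{1/2},
\end{equation}
which may be arbitrarily large. Informally, our result is the following.

\medskip
\noindent{\bf Main Theorem.} {\it Suppose that $f$ lies in the range of the noise and that
\[
\alpha\ge C_0\,\nu\,(G\log G)^3,
\]
where $C_0$ depends only on the torus. Then every Leray solution of \eqref{NSC} is almost surely strong after a finite time, and its non-planar part decays exponentially. If the noise also satisfies the Hairer--Mattingly condition, then the laws of all Leray solutions converge exponentially fast to one probability measure. In particular, there is exactly one stationary Leray solution in law.}
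\medskip

The stationary measure is that of the 2D equations. Its existence is immediate, since planar fields form an invariant subspace. The content of the theorem is that no other stationary regime exists, although at large Grashof number planar flows without rotation are usually unstable to 3D perturbations. We do not settle the problem without rotation or for noise depending on $x_3$, and we do not exclude singularities or non-uniqueness during the initial transient.

The regularizing effect of rotation on the torus goes back to Babin, Mahalov and Nicolaenko \cite{BMN}; see also \cite{CDGG}. For white noise, Flandoli and Mahalov \cite{FM} proved an averaging theorem and deduced regularity with high probability on a given finite time interval. The work closest to ours is that of Gallet \cite{Ga} on deterministic planar forcing. He proved linear stability of the planar flows for $\alpha\gtrsim\nu G^4\log^2G$, and he used the attractor of Babin, Mahalov and Nicolaenko to show that all solutions become planar when the rotation is fast enough. For the related problem of thin domains, Chueshov and Kuksin proved unique ergodicity for random kicks \cite{CK1}, and for white noise they described the statistics in the limit of vanishing thickness \cite{CK2}. Ergodicity without a Markov selection has also been obtained for specially chosen multiplicative noise \cite{HLL}.

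The deterministic argument depends on a bounded absorbing set, on which the rotation dominates the nonlinearity. White noise leaves no such set. However large $\alpha$ is, the velocity exceeds the range of validity of averaging infinitely often, and during these excursions 3D perturbations can grow. Moreover, a Leray solution satisfies only an energy inequality, so any modified energy must preserve the sign of the energy defect.

The proof has two parts. First, we show that a solution starting near zero becomes planar with probability at least $3/4$. The energy that the inertial waves draw from the planar flow is, to leading order, $\alpha^{-1}$ times a time derivative. This is a form of the pseudomomentum identity of Andrews and McIntyre \cite{AM}; in Fourier variables, and together with a frequency cutoff, it is the basis of \cite{Ga}. We use it to correct the energy, but switch the corrector off during large excursions. A Lyapunov function of the enstrophy, with logistic derivative, controls both the truncation error and the cost of the excursions. The planar part of a Leray solution is not known to have finite enstrophy, so we first split off a small rough remainder, in the spirit of \cite{GP}. Second, we show that every Leray solution keeps returning near zero, so that one of the resulting trials succeeds. This passage from local stability to a global statement is familiar from work on mixing and synchronization \cite{KS,FGS}. No large-data regularity theorem and no non-resonance condition is used.

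Section~\ref{s.prelim} contains the setting and the precise statements. In Section~\ref{s.planar} we decompose the solution and introduce the corrector. Decay of the 3D component is proved in Section~\ref{s.decay} and eventual regularity in Section~\ref{s.reg}. The Main Theorem is proved in Section~\ref{s.main}. Two appendices collect elementary estimates.

\section{Mathematical Preliminaries}\label{s.prelim}

Replacing $u(t)$ by $\nu^{-1}u(t/\nu)$ changes $(\nu,\alpha,f,\sigma_j)$ into $(1,\alpha/\nu,f/\nu^2,\sigma_j/\nu^{3/2})$ and preserves $G$. We therefore take $\nu=1$.

Let $H$ be the space of mean-zero solenoidal fields in $L^2(\Tb^3;\Rb^3)$, and let $H^s=W^{s,2}\cap H$. The $L^2$ norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Let $A=-\Delta$, and let $\lambda>0$ be its first eigenvalue on $H$. We write $B(a,c)$ and $Ja$ for the projections onto $H$ of $a\cdot\nabla c$ and $e_3\times a$, and we set
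\[
b(a,c,d)=\langle a\cdot\nabla c,d\rangle=-b(a,d,c).
\]
The projection onto the frequencies $|k|\le N$ is $\Pi_N$, and $Q_N=I-\Pi_N$. Let $\Hp\subset H$ be the subspace of planar fields and $\Pc$ the orthogonal projection onto it. The operator $J$ is a skew-adjoint Fourier multiplier, and it vanishes on $\Hp$ because $e_3\times\Phi$ is a gradient for $\Phi\in\Hp$.

We assume throughout that
\begin{equation}\label{force}
\sigma_j\in\Hp,\qquad\sum_j\|\nabla\sigma_j\|^2<\infty,\qquad f=\sum_ja_j\sigma_j\quad\text{for some }(a_j)\in\ell^2,
\end{equation}
and we set $B_0=\sum_j\|\sigma_j\|^2$ and $B_1=\sum_j\|\nabla\sigma_j\|^2$. The choice $f=0$ is allowed.

Let $(\Fc_t)$ be any filtration satisfying the usual conditions for which the $\beta_j$ are Brownian motions. A \emph{Leray solution} is an adapted process $u$ whose paths are weakly continuous in $H$, belong to $L^2_{\rm loc}([0,\infty);H^1)$, and satisfy
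\begin{equation}\label{abs}
du+\big(Au+B(u,u)+\alpha Ju\big)dt=f\,dt+dW
\end{equation}
in the sense of distributions, together with the energy inequality. The latter means that the process
\[
\Ec(t)=\|u(t)\|^2+2\int_0^t\big(\|\nabla u\|^2-\langle f,u\rangle\big)ds-B_0t-2\int_0^t\langle u,dW\rangle
\]
almost surely satisfies $\Ec(t)\le\Ec(s)$ for $s=0$ and almost every $s>0$, and for all $t\ge s$. Galerkin approximation gives such solutions; see \cite{Fl,Ro2}, where the inequality is written after subtracting a stochastic convolution, as in \eqref{Ey} below. The bounded skew-adjoint term $\alpha J$ does not affect the construction. We call $u$ \emph{strong} on an interval $I$ if $u\in C(I;H^1)\cap L^2_{\rm loc}(I;H^2)$.

The first claim of the Main Theorem needs no non-degeneracy of the noise.

\begin{theorem}\label{t.planar}
There is a constant $C_0$, depending only on the torus, with the following property. Assume \eqref{force} and
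\begin{equation}\label{threshold}
\alpha\ge C_0(G\log G)^3.
\end{equation}
Then for every Leray solution $u$ there is a finite random time $\tau$ such that, almost surely, $u$ is strong on $[\tau,\infty)$ and $w=u-\Pc u$ satisfies
\begin{equation}\label{decay}
\|w(t)\|^2+\int_t^\infty\|\nabla w\|^2ds\le e^{-\lambda(t-\tau)/4},\qquad t\ge\tau.
\end{equation}
Moreover,
\begin{equation}\label{tail}
\Eb\big[e^{c_*\tau}\mid\Fc_0\big]\le C_*\big(1+\|u(0)\|^2\big),
\end{equation}
with constants $C_*,c_*>0$ independent of $\alpha$ and of the solution.
\end{theorem}

For the second claim we use the condition of \cite{HM08}.
\begin{itemize}
\item[(HM)] The horizontal torus is $\Rb^2/2\pi\Zb^2$. There is a finite symmetric set $\mathcal Z\subset\Zb^2\setminus\{0\}$ which generates $\Zb^2$ and contains two vectors of different lengths. The $\sigma_j$ are the fields $q_kk^\perp\cos(k\cdot x)$ and $q_kk^\perp\sin(k\cdot x)$, with $q_k\ne0$, where $k$ runs over one representative of each pair $\pm k\in\mathcal Z$.
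\end{itemize}
The set $\mathcal Z=\{\pm(1,0),\pm(1,1)\}$ gives an example with four Brownian motions. Under (HM), the 2D equations
\begin{equation}\label{2D}
dU+\big(AU+B(U,U)\big)dt=f\,dt+dW,\qquad U\in\Hp,
\end{equation}
have a unique invariant measure $\mu$, which we view as a measure on $H$. For $\varphi:H\to\Rb$, let $\|\varphi\|_{\Lip}$ be the sum of its supremum norm and its Lipschitz constant.

\begin{theorem}\label{t.mix}
Assume \eqref{force}, \eqref{threshold} and {\rm(HM)}. There are $C_*,c_*>0$, independent of $\alpha$, such that every Leray solution satisfies
\begin{equation}\label{mix}
\Big|\Eb\varphi(u(t))-\int_H\varphi\,d\mu\Big|\le C_*\big(1+\Eb\|u(0)\|^2\big)\|\varphi\|_{\Lip}\,e^{-c_*t},\qquad t\ge0.
\end{equation}
Every Leray solution whose law at time $t$ does not depend on $t$ is a solution of \eqref{2D} with initial law $\mu$.
\end{theorem}

\begin{remark}
In particular, $\mu$ is the only invariant measure of any Markov selection of Leray solutions. Stationary solutions are sometimes defined with the energy inequality for almost every $s$ only. They are covered as well: by Fubini's theorem, such a process is a Leray solution when restarted at almost any deterministic time.
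\end{remark}

\subsection*{Convention}
The constants $C,c>0$ depend only on the torus. The constants $C_*,c_*>0$ may also depend on $f$ and $(\sigma_j)$, but never on $\alpha$ or on the solution. Their values may differ between occurrences.

\section{The planar flow and the wave corrector}\label{s.planar}

In this section we derive the equations on which the proof is based. By Lemma~\ref{l.energy}, every Leray solution has a right-continuous adapted energy $E$, with $E(0)=\|u(0)\|^2$, such that
\begin{equation}\label{E}
\begin{gathered}
E(t)\ge\|u(t)\|^2\quad\text{for all $t$, with equality for almost every $t$},\\
dE=\big(-2\|\nabla u\|^2+2\langle f,u\rangle+B_0\big)dt+2\langle u,dW\rangle-dK,
\end{gathered}
\end{equation}
where $K$ is non-decreasing. From now on we use only \eqref{abs}, \eqref{E} and the path regularity of $u$, and we allow $E(0)>\|u(0)\|^2$. These properties are preserved when $(u,E,W)$ is restarted at a finite stopping time.

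Let $\bar u$ be the vertical average of $u$, and set
\[
\tu=u-\bar u,\qquad U=\Pc u,\qquad w=u-U=\bar u_3e_3+\tu.
\]
Testing \eqref{abs} with planar fields gives
\begin{equation}\label{U}
dU+\big(AU+B(U,U)\big)dt=\big(f-\Pc B(\tu,\tu)\big)dt+dW.
\end{equation}
By \eqref{A1}, we have $|b(\tu,\tu,\Phi)|\le C\|w\|\|\nabla w\|\|\nabla\Phi\|$ for planar $\Phi$. The drift in \eqref{U} is therefore locally square integrable with values in the dual of $H^1$. Hence $U$ is continuous in $H$, and It\^o's formula holds for $\|U\|^2$ with equality. Subtracting it from \eqref{E}, we see that $Z=E-\|U\|^2$ satisfies
\begin{equation}\label{Z}
dZ=-2\big(\|\nabla w\|^2+b(\tu,U,\tu)\big)dt-dK.
\end{equation}
Here $Z\ge\|w\|^2$, with equality at almost every time. Another use of \eqref{A1} gives the crude bound
\begin{equation}\label{crude}
dZ\le\big(-\|\nabla w\|^2+C\|\nabla U\|^2Z\big)dt.
\end{equation}

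To recover an enstrophy balance, we write $U=V+r$, where $r$ and $V$ are the planar solutions of the linear problems
\begin{align}
&\partial_tr+Ar+B(U,r)=-\Pc B(\tu,\tu),&&r(0)=U(0),\label{r}\\
&dV+\big(AV+B(U,V)\big)dt=f\,dt+dW,&&V(0)=0.\label{V}
\end{align}
Since $U\in L^4_{\rm loc}([0,\infty);L^4(\Tb^2))$, both problems have unique adapted solutions in the energy class, and
\begin{equation}\label{rbound}
\|r(t)\|^2+\int_0^t\|\nabla r\|^2ds\le E(0)+C\int_0^tZ\|\nabla w\|^2ds.
\end{equation}
The bound $\|B(U,V)\|\le C\|U\|_{L^4}\|\nabla V\|^{1/2}\|AV\|^{1/2}$ and the condition $B_1<\infty$ show, after subtracting the stochastic convolution, that $V\in C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2)$. Recall that $b(V,V,AV)=0$ for planar $V$. Thus $X=\|\nabla V\|^2$ satisfies
\begin{equation}\label{X}
dX=\big(-2\|AV\|^2-2b(r,V,AV)+2\langle f,AV\rangle+B_1\big)dt+2\langle AV,dW\rangle.
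\end{equation}
Integration by parts gives
\begin{equation}\label{Xbounds}
|b(r,V,AV)|\le C\|\nabla r\|X^{1/2}\|AV\|,\qquad\sum_j\langle AV,\sigma_j\rangle^2\le G^2X.
\end{equation}

Finally, we define the corrector. For planar $\Phi$ and smooth $a,c\in H$ with zero vertical average, let
\[
\Psi(\Phi;a,c)=\frac12\int_{\Tb^3}\Phi\cdot\big(\partial_3^{-1}\curl a\times\curl c\big)dx,
\]
where $\partial_3^{-1}$ is the primitive with zero vertical average. Integration by parts in $x_3$ shows that $\Psi$ is symmetric in $a$ and $c$.

\begin{lemma}\label{l.psi}
For $\Phi,a,c$ as above,
\begin{gather}
-2\Psi(\Phi;Ja,a)=b(a,\Phi,a),\label{identity}\\
|\Psi(\Phi;a,c)|\le C\|\Phi\|_{L^\infty}\|\nabla a\|\|\nabla c\|.\label{psi1}
\end{gather}
If $a=\Pi_Na$, then also
\begin{equation}\label{psi2}
|\Psi(\Phi;a,a)|\le CN\|\Phi\|\|\nabla a\|^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\curl Ja=-\partial_3a$, so the left side of \eqref{identity} is $\int\Phi\cdot(a\times\curl a)$. Since $a\times\curl a=\frac12\nabla|a|^2-a\cdot\nabla a$, this equals $-b(a,a,\Phi)=b(a,\Phi,a)$. The operator $\partial_3^{-1}$ is bounded on every Sobolev space. Hence \eqref{psi1} follows from the Cauchy--Schwarz inequality, and \eqref{psi2} from \eqref{A1}.
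\end{proof}

\section{Decay of the three-dimensional component}\label{s.decay}

In this section we prove that $w$ decays. We first treat a single trial, started from a state of small energy. The stopping time $T$ below is the time at which the trial fails.

\begin{theorem}\label{t.local}
Assume \eqref{threshold} with $C_0$ large enough. There is $\delta\in(0,1)$, depending only on $G$ and the torus, such that if $E(0)\le\delta$, then there is a stopping time $T$ with
\begin{equation}\label{fail}
\Pb(t\le T<\infty\mid\Fc_0)\le\tfrac14e^{-c_*t}\quad(t\ge0),\qquad E(T)\le C_*(1+T)\ \text{ on }\{T<\infty\}.
\end{equation}
On the event $\{T=\infty\}$, for all $t\ge0$ and $0<h\le1$,
\begin{equation}\label{success}
Z(t)+\int_t^\infty\|\nabla w\|^2ds\le C_*e^{-\lambda t/4},\qquad\int_t^{t+h}\|\nabla u\|^2ds\le C_*(1+ht).
\end{equation}
\end{theorem}

Repeating the trial then removes the smallness assumption.

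\begin{theorem}\label{t.global}
Assume \eqref{threshold} with the same $C_0$. For every Leray solution there is a random time $\tau_0$ such that $\Eb[e^{c_*\tau_0}\mid\Fc_0]\le C_*(1+E(0))$ and the shifted path $(u,E)(\tau_0+\cdot)$ satisfies \eqref{success} almost surely.
\end{theorem}

\subsection{Proof of Theorem \ref{t.local}}
Let $\eta\in(0,1)$ be a small number, to be fixed depending only on the torus. The constants $C$ below do not depend on it. Take $N=C_1G\log G$, with $C_1=C_1(\eta)\ge1$ large, and $C_0=C_1^3/\eta$, so that
\begin{equation}\label{N}
G\log N\le\eta N,\qquad N^3\le\eta\alpha.
\end{equation}
In particular $N\ge1/\eta$. Set
\[
\ee=N^{-2}\log N,\qquad\kappa=\ee\log(1/\ee).
\]
Then $\ee G^2\le\eta^2$ and $\kappa G^2\le2\eta^2$. Define
\[
F(x)=\int_0^x\frac{\ee e^{\kappa y}}{1+\ee e^{\kappa y}}\,dy,\qquad D=F'(X)\|AV\|^2.
\]
We have $\ee/2\le F'\le1$ and $0\le F''\le\kappa F'$, and $F'(x)\ge1/2$ when $\ee x\ge1$. Consequently
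\begin{equation}\label{D}
\ee X\le2F(X),\qquad\ee\|AV\|^2+X\mathbf 1_{\{\ee X\ge1\}}\le CD.
\end{equation}
In Steps 1--3 we work before the stopping time
\[
T_1=\inf\Big\{t\ge0:\ Z(t)+\|r(t)\|^2+\int_0^t\|\nabla r\|^2ds\ge N^{-5}\Big\},
\]
and all martingales are stopped at $T_1$. Bounds on drift terms are understood to hold at almost every time, so that we may use $Z=\|w\|^2\le\lambda^{-1}\|\nabla w\|^2$ in them.

\subsubsection*{Step 1: The weighted enstrophy}
Let $M=2\int_0^\cdot F'(X)\langle AV,dW\rangle$. By \eqref{X}, \eqref{Xbounds} and Young's inequality, the drift of $F(X)$ is at most
\[
F'(X)\Big(-\tfrac32\|AV\|^2+4G^2+C\|\nabla r\|^2X+2\kappa G^2X\Big).
\]
For small $\eta$, the last term contributes at most $D/4$. If $\|AV\|^2\ge16G^2$, then $4G^2F'(X)\le D/4$. Otherwise $X\le16G^2/\lambda$, and so $F'(X)\le\ee e^{32\eta^2/\lambda}\le2\ee$. In both cases $4G^2F'(X)\le D/4+8\eta^2$. Using \eqref{D}, we obtain
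\begin{equation}\label{dF}
dF(X)\le\big(-D+8\eta^2+C\ee^{-1}\|\nabla r\|^2F(X)\big)dt+dM.
\end{equation}
With $\gamma=\min\{1,\lambda/(4G^2)\}$, the second bound in \eqref{Xbounds} gives
\begin{equation}\label{QV}
\gamma\,d[M]\le D\,dt.
\end{equation}

\subsubsection*{Step 2: The corrector}
Fix a smooth function $\chi:\Rb\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set
\[
v=\Pi_N\tu,\qquad Y=\Psi(\Pi_NV;v,v),\qquad\Theta=\chi(\ee X)Y.
\]
We claim that
\begin{equation}\label{dTheta}
d\Theta=\big(\alpha\chi(\ee X)\,b(v,\Pi_NV,v)+\rho\big)dt+\sum_jm_j\,d\beta_j,
\end{equation}
where
\begin{equation}\label{Thetabounds}
|\Theta|+\Big(\sum_jm_j^2\Big)^{1/2}\le CN^3Z,\qquad
|\rho|\le CN^3\big(\|\nabla w\|^2+(D+\|\nabla r\|^2)Z\big).
\end{equation}

It suffices to estimate the terms on the set $\{\ee X\le2\}$. There, by \eqref{A2} and \eqref{N},
\begin{equation}\label{sizes}
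(X\log N)^{1/2}+\|\Pi_NV\|_{L^\infty}+\Big(\sum_j\|\Pi_N\sigma_j\|_{L^\infty}^2\Big)^{1/2}\le CN.
\end{equation}
Since the forcing is planar, $v$ is absolutely continuous and $\partial_tv=-\alpha Jv-R$. Here $R$ is obtained by removing the vertical average from
\[
Av+\Pi_N\big(B(V,\tu)+B(\tu,V)\big)+\Pi_N\big(B(r,\tu)+B(\tu,r)+B(w,w)\big).
\]
We have $\|Av\|\le N\|\nabla w\|$. The second group is estimated by \eqref{A3}, \eqref{A4} and \eqref{sizes}. The third is at most $C\|w\|$ by \eqref{A5}, because $\|r\|,\|w\|\le N^{-5/2}$ before $T_1$. Hence
\begin{equation}\label{R}
\|R\|\le C\big(N\|\nabla w\|+\|AV\|\|w\|\big).
\end{equation}
Similarly, \eqref{A3}, \eqref{A5} and \eqref{sizes} give
\begin{equation}\label{S}
\|\Pi_N(f-B(U,V))\|\le G+CX(\log N)^{1/2}+CN^{5/2}\|r\|\|V\|\le CN^2.
\end{equation}

By \eqref{V} and the identity \eqref{identity},
\[
dY=\big(\alpha\,b(v,\Pi_NV,v)+\rho_0\big)dt+\sum_j\Psi(\Pi_N\sigma_j;v,v)\,d\beta_j,
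\]
where
\[
\rho_0=-2\Psi(\Pi_NV;v,R)+\Psi\big(\Pi_N(f-B(U,V)-AV);v,v\big).
\]
We estimate the first term by \eqref{psi1}, \eqref{sizes} and \eqref{R}, using $\|\nabla R\|\le N\|R\|$. We estimate the second by \eqref{psi2} and \eqref{S}, using $\|\nabla v\|^2\le N\|w\|\|\nabla w\|$ for the contribution of $AV$. Since $N^{-2}\|AV\|^2\le CD$, this gives
\[
|\rho_0|\le CN^3\|\nabla w\|^2+CN^2\|AV\|\|w\|\|\nabla w\|\le CN^3\big(\|\nabla w\|^2+DZ\big).
\]
Also, by \eqref{psi1} and \eqref{sizes},
\[
|Y|+\Big(\sum_j\Psi(\Pi_N\sigma_j;v,v)^2\Big)^{1/2}\le CN^3Z.
\]
Finally, by \eqref{X} and \eqref{Xbounds}, the drift of $\chi(\ee X)$ is bounded by
\[
C\ee\big(\|AV\|^2+\|\nabla r\|^2X+G^2\big)+C\ee^2G^2X\le C\big(D+\|\nabla r\|^2+1\big),
\]
and the $\ell^2$ norm of its diffusion coefficients is at most $C\ee GX^{1/2}\le C$. The claim now follows from It\^o's product rule.

\subsubsection*{Step 3: The modified energy}
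Writing $\chi$ for $\chi(\ee X)$, we have
\begin{align*}
b(\tu,U,\tu)-\chi\,b(v,\Pi_NV,v)
={}&b\big(\tu,\ r+(1-\chi)V+\chi Q_NV,\ \tu\big)\\
&+\chi\big(b(\tu,\Pi_NV,\tu)-b(v,\Pi_NV,v)\big).
\end{align*}
The first term is estimated by \eqref{A1}, with $\|\nabla Q_NV\|\le N^{-1}\|AV\|$. By \eqref{A2}, the second is at most
\[
2\|\nabla\Pi_NV\|_{L^\infty}\|\tu\|\|Q_N\tu\|\le C\ee^{1/2}\|AV\|\|w\|\|\nabla w\|.
\]
Therefore \eqref{D} gives
\begin{equation}\label{trunc}
\big|b(\tu,U,\tu)-\chi\,b(v,\Pi_NV,v)\big|\le C\big(\|\nabla r\|+D^{1/2}\big)\|w\|\|\nabla w\|.
\end{equation}

Let $\widehat Z=Z+2\Theta/\alpha$. By \eqref{N} and \eqref{Thetabounds}, we have $\frac12Z\le\widehat Z\le\frac32Z$ for small $\eta$. Define
\[
n(t)=\sum_j\int_0^t\frac{2m_j}{\alpha\widehat Z}\,d\beta_j,
\]
with the integrands set to zero when $Z=0$. They are bounded in $\ell^2$, so $n$ is a martingale. We add $2/\alpha$ times \eqref{dTheta} to \eqref{Z} and use \eqref{trunc}, \eqref{Thetabounds} and \eqref{N}. For small $\eta$, this yields
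\begin{align*}
d\widehat Z&\le\big(-\|\nabla w\|^2+C(D+\|\nabla r\|^2)Z\big)dt+\widehat Z\,dn\\
&\le\widehat Z\Big[\big(-\tfrac23\lambda+C(D+\|\nabla r\|^2)\big)dt+dn\Big].
\end{align*}
Each inequality means that the difference of the two sides is the differential of a non-decreasing process. Hence $\widehat Z$ divided by the stochastic exponential of the bracket is non-increasing, and for $t<T_1$,
\begin{equation}\label{Zexp}
Z(t)\le3\delta\exp\Big(-\tfrac23\lambda t+C+C\int_0^tD\,ds+n(t)-\tfrac12[n](t)\Big).
\end{equation}

\subsubsection*{Step 4: The failure time}
Let $x_0=\gamma^{-1}\log8$. Let $T$ be the first time $t$ at which one of the processes
\[
M-\tfrac\gamma2[M],\qquad n-\tfrac12[n]
\]
reaches $x_0+\eta^2t$. The exponential martingale inequality gives
\[
\Pb(t\le T<\infty\mid\Fc_0)\le2e^{-\gamma(x_0+\eta^2t)}=\tfrac14e^{-\gamma\eta^2t}.
\]
Let $t\le T$ and $t<T_1$. For small $\eta$ we have $C\ee^{-1}N^{-5}\le1/2$, so \eqref{dF} and \eqref{QV} imply
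\[
F(X(t))+\frac12\int_0^tD\,ds\le x_0+9\eta^2t+\frac12\sup_{s\le t}F(X(s)).
\]
Taking the supremum in time and absorbing the last term, we find
\begin{equation}\label{FD}
X(t)\le2\ee^{-1}F(X(t))\le C_*(1+t),\qquad\int_0^tD\,ds\le4x_0+36\eta^2t.
\end{equation}
We insert this into \eqref{Zexp} and fix $\eta$ so small that, in addition to the previous requirements, $(36C+1)\eta^2\le\lambda/6$. Then
\begin{equation}\label{Zdecay}
Z(t)\le C_*\delta e^{-\lambda t/2}.
\end{equation}
Since $\|\nabla U\|^2\le2X+2\|\nabla r\|^2$, the bounds \eqref{crude}, \eqref{FD} and \eqref{Zdecay} give $\int_0^t\|\nabla w\|^2\le C_*\delta$. By \eqref{rbound}, the quantity in the definition of $T_1$ is then at most $C_*\delta$, with a constant depending only on $G$ and the torus. Choose $\delta$ so that $C_*\delta\le N^{-5}/2$. This quantity is right-continuous and has no upward jumps, so $T_1$ cannot be finite and at most $T$.

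Thus \eqref{FD}, \eqref{Zdecay} and $\|r(t)\|^2+\int_0^t\|\nabla r\|^2\le1$ hold for all finite $t\le T$. As $E=Z+\|V+r\|^2$, we obtain the second part of \eqref{fail}. If $T=\infty$, integrating \eqref{crude} over $[t,\infty)$ gives the first part of \eqref{success}. The second part follows from $\|\nabla u\|^2\le\|\nabla w\|^2+2\|\nabla r\|^2+2X$.\qed

\subsection{Proof of Theorem \ref{t.global}}
Let $S_1$ be the first time at which $E\le\delta$. Given $S_k<\infty$, let $T^{(k)}$ be the failure time of the solution restarted at $S_k$. If $T^{(k)}<\infty$, let $S_{k+1}$ be the first time after $S_k+T^{(k)}$ at which $E\le\delta$. Otherwise set $\tau_0=S_k$ and $S_j=\infty$ for $j>k$.

Lemma~\ref{l.return}, applied at time $S_k+T^{(k)}$, and \eqref{fail} show that for some $c_*>0$,
\[
\Eb\big[e^{c_*(S_{k+1}-S_k)}\mathbf 1_{\{T^{(k)}<\infty\}}\mid\Fc_{S_k}\big]
\le C_*\Eb\big[e^{c_*T^{(k)}}(1+T^{(k)})\mathbf 1_{\{T^{(k)}<\infty\}}\mid\Fc_{S_k}\big]\le C_*.
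\]
Replace $c_*$ by $\theta c_*$ on the left. By H\"older's inequality the result is at most $C_*^\theta4^{\theta-1}$, which is at most $1/2$ for small $\theta>0$. Each trial succeeds with conditional probability at least $3/4$, so $\tau_0$ is almost surely defined. Moreover,
\[
\Eb\big[e^{\theta c_*\tau_0}\mid\Fc_0\big]
\le\sum_{k\ge1}\Eb\big[e^{\theta c_*S_k}\mathbf 1_{\{S_k<\infty\}}\mid\Fc_0\big]
\le2\,\Eb\big[e^{\theta c_*S_1}\mid\Fc_0\big].
\]
The right side is at most $C_*(1+E(0))$ by Lemma~\ref{l.return}.\qed

\section{Eventual regularity}\label{s.reg}

In this section we show that \eqref{success} implies regularity. The argument is pathwise, so it applies after the time $\tau_0$, which is not a stopping time. It uses anisotropic estimates of the kind employed in \cite{If} for perturbations of 2D flows.

\begin{theorem}\label{t.reg}
There is a deterministic $t_*$, independent of $\alpha$ and of the solution, such that in Theorem~\ref{t.global} the solution is almost surely strong on $[\tau_0+t_*,\infty)$.
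\end{theorem}

We first prove a local criterion. Call a time $s$ \emph{good} if $E(s)=\|u(s)\|^2$ and $u(s)\in H^1$. Almost every time is good.

\begin{lemma}\label{l.crit}
Almost surely the following holds. If $s$ is good, $s'>s$, and
\begin{equation}\label{crit}
\|\partial_3u(s)\|^2\exp\Big(C\int_s^{s'}\|\nabla u\|^2dt\Big)\le c,
\end{equation}
then $u$ is strong on $[s,s']$.
\end{lemma}

\begin{proof}
Let $z$ be the planar process defined in \eqref{z}, and let $y=u-z$. Then
\[
\partial_ty+Ay+\alpha Jy+B(y+z,y+z)=0,
\]
and by \eqref{Ey} the energy inequality for this equation holds from time $s$. We use two classical facts about this deterministic equation; see \cite{Fl}. From an $H^1$ datum there is a strong solution on a maximal interval $[s,s^*)$, and its $H^1$ norm is unbounded if $s^*<\infty$. Every weak solution with the same datum that satisfies the energy inequality coincides with it on $[s,s^*)$. The skew-adjoint multiplier $J$ drops out of the estimates that prove both facts. It therefore suffices to bound $\|\nabla y\|$ on $[s,\min\{s',s^*\})$.

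Let $q=\partial_3u=\partial_3y$. The 1D Sobolev inequality gives
\[
g:=\sup_{x_3}\|\nabla u(\cdot,x_3)\|_{L^2(\Tb^2)}\le C\big(\|\nabla u\|+\|\nabla q\|\big).
\]
By \eqref{A1},
\[
\frac12\frac d{dt}\|q\|^2+\|\nabla q\|^2=-b(q,u,q)\le Cg\|q\|\|\nabla q\|.
\]
As long as $\|q\|$ is below a small constant, it follows that
\[
\frac d{dt}\|q\|^2+\|\nabla q\|^2\le C\|\nabla u\|^2\|q\|^2.
\]
By \eqref{crit} and continuity, this holds on the whole interval. Hence $g$ is square integrable there.

Next, $\frac12\frac d{dt}\|\nabla y\|^2+\|Ay\|^2=-b(u,u,Au)+b(u,u,Az)$. Integration by parts and \eqref{A1} give
\begin{align*}
|b(u,u,Au)|&\le\int_{\Tb^3}|\nabla u|^3dx\le Cg\|\nabla u\|\|Au\|,\\
|b(u,u,Az)|&\le C\|Az\|\|u\|^{1/2}\|\nabla u\|\|Au\|^{1/2}.
\end{align*}
By Young's inequality,
\[
\frac d{dt}\|\nabla y\|^2\le C\big(g^2+\|u\|^2\|\nabla u\|^2\big)\big(\|\nabla y\|^2+\|\nabla z\|^2\big)+C\|Az\|^2.
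\]
The first factor is integrable, so Gr\"onwall's inequality gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.reg}]
Measure time from $\tau_0$, and let $0<h\le1/2$ and $t\ge1$. By \eqref{success}, there is a good time $s\in(t-h,t)$ with
\[
\|\partial_3u(s)\|^2\le\|\nabla w(s)\|^2\le C_*h^{-1}e^{-\lambda t/4}.
\]
With $s'=t+h$, the left side of \eqref{crit} is at most $C_*h^{-1}\exp(C_*ht-\lambda t/4)$. Fix $h$ with $C_*h\le\lambda/8$. Then \eqref{crit} holds whenever $t$ is at least some deterministic $t_*$. Hence $u$ is strong in a neighborhood of each such $t$.
\end{proof}

\section{Proof of the Main Theorem}\label{s.main}

\begin{proof}[Proof of Theorem \ref{t.planar}]
Increase $t_*$ so that $C_*e^{-\lambda t_*/4}\le1$ for the constant in \eqref{success}. The time $\tau=\tau_0+t_*$ then has all the stated properties, by Theorems~\ref{t.global} and~\ref{t.reg}.
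\end{proof}

Let $P_t$ be the Markov semigroup of \eqref{2D} on $\Hp$. We use the following result.

\begin{theorem}[{\cite[Theorem 1.4]{HM08}}]\label{t.HM}
Assume {\rm(HM)} and that $f$ is in the span of the $\sigma_j$. For every sufficiently small $\eta_0>0$ there are $C_*,c_*>0$ such that
\[
\Big|P_t\varphi(x)-\int\varphi\,d\mu\Big|\le C_*e^{\eta_0\|\nabla x\|^2-c_*t}\sup\big(|\varphi|+\|D\varphi\|\big)
\]
for all $t\ge0$, all $x\in\Hp\cap H^1$ and all Fr\'echet differentiable functions $\varphi$ on $\Hp\cap H^1$.
\end{theorem}

We need this estimate for data of finite energy.

\begin{lemma}\label{l.2D}
Under the same assumptions, for all $x\in\Hp$ and $t\ge0$,
\[
\Big|P_t\varphi(x)-\int\varphi\,d\mu\Big|\le C_*(1+\|x\|^2)\|\varphi\|_{\Lip}\,e^{-c_*t}.
\]
\end{lemma}

\begin{proof}
A bounded Lipschitz function on a Hilbert space is a uniform limit of $C^1$ functions with the same bounds, by Lasry--Lions regularization. So Theorem~\ref{t.HM} applies to $\varphi$. Let $U$ solve \eqref{2D} with $U(0)=x$, and let $S$ be its entrance time into the set $\{\|\nabla U\|^2\le C_2G^2\}$, which is closed in $\Hp$. If $C_2$ is large, \eqref{lyap} shows that $e^{ct}(1+\|U(t)\|^2)$, stopped at $S$, is a supermartingale. Thus $\Pb(S>t/2)\le(1+\|x\|^2)e^{-ct/2}$. On $\{S\le t/2\}$ we apply the strong Markov property and Theorem~\ref{t.HM}.
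\end{proof}

\begin{proof}[Proof of Theorem \ref{t.mix}]
We may assume that $\|\varphi\|_{\Lip}\le1$ and $\mathfrak m=1+\Eb\|u(0)\|^2<\infty$. Fix $t>0$ and $\theta\in(0,1/4)$. Let $S$ be the first time after $(1-2\theta)t$ at which $E\le1$. Let $U'$ be the solution of \eqref{2D} on $[S,\infty)$ with the same noise and with $U'(S)=U(S)$. By Lemmas~\ref{l.lyap} and~\ref{l.return},
\[
\Pb\big(S>(1-\theta)t\big)\le C_*\mathfrak m\,e^{-c_*\theta t}.
\]
On the event $\{S\le(1-\theta)t\}$, Lemma~\ref{l.2D} gives
\begin{equation}\label{Uprime}
\Big|\Eb\big[\varphi(U'(t))\mid\Fc_S\big]-\int\varphi\,d\mu\Big|\le C_*e^{-c_*\theta t}.
\end{equation}
Subtracting \eqref{2D} from \eqref{U} and using \eqref{A1}, we obtain
\begin{equation}\label{diff}
\frac d{ds}\|U-U'\|^2\le C\|\nabla U\|^2\|U-U'\|^2+C\|w\|^2\|\nabla w\|^2.
\end{equation}

Consider the event on which
\[
S\le(1-\theta)t,\qquad\tau\le t/4,\qquad\int_S^t\|\nabla u\|^2ds\le2+CG^2\theta t.
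\]
By \eqref{tail}, and by \eqref{expo} applied at time $S$ with $x=G^2\theta t$, its complement has probability at most $C_*\mathfrak m\,e^{-c_*\theta t}$. On this event $S-\tau\ge t/4$. Hence \eqref{decay}, \eqref{diff} and Gr\"onwall's inequality give
\[
\|u(t)-U'(t)\|^2=\|w(t)\|^2+\|U(t)-U'(t)\|^2\le C\exp\big(CG^2\theta t-\lambda t/16\big).
\]
Choose $\theta$ with $CG^2\theta\le\lambda/32$. Together with \eqref{Uprime}, this proves \eqref{mix}.

Conditioning on the events $\{\|u(0)\|\le k\}$ shows that the law of $u(t)$ converges weakly to $\mu$ for every Leray solution, with no moment assumption. If this law does not depend on $t$, it equals $\mu$. Then $u(0)$ is planar almost surely, so $Z(0)=0$, and \eqref{crude} gives $Z\equiv0$. Thus $u=U$ solves \eqref{2D}.
\end{proof}

\appendix

\section{Auxiliary lemmas}

\begin{lemma}
Let $a,c$ be mean-zero functions on $\Tb^3$ with square integrable gradients. For every function $\Phi$,
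\begin{equation}\label{A1}
\int_{\Tb^3}|\Phi||a||c|\,dx\le C\sup_{x_3}\|\Phi(\cdot,x_3)\|_{L^2(\Tb^2)}\big(\|a\|\|\nabla a\|\|c\|\|\nabla c\|\big)^{1/2}.
\end{equation}
If $\Phi$ is independent of $x_3$, the supremum is a constant multiple of $\|\Phi\|$.
\end{lemma}

\begin{proof}
Let $\|a\|_*$ be the norm in $L^2_{x_3}L^4(\Tb^2)$. Ladyzhenskaya's inequality on horizontal planes and Poincar\'e's inequality on $\Tb^3$ give
\begin{equation}\label{star}
\|a\|_*^2\le C\|a\|\big(\|a\|+\|\nabla a\|\big)\le C\|a\|\|\nabla a\|.
\end{equation}
Now apply H\"older's inequality on each plane and the Cauchy--Schwarz inequality in $x_3$.
\end{proof}

\begin{lemma}
Let $N\ge3$, let $V\in\Hp$, and let $a,c\in H$. Whenever the right sides are finite,
\begin{gather}
\|\Pi_NV\|_{L^\infty}\le C(\log N)^{1/2}\|\nabla V\|,\qquad
\|\nabla\Pi_NV\|_{L^\infty}\le C(\log N)^{1/2}\|AV\|,\label{A2}\\
\|\Pi_NB(V,a)\|\le C(\log N)^{1/2}\|\nabla V\|\|\nabla a\|,\label{A3}\\
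\|B(a,V)\|\le C\big(\|\nabla V\|\|\nabla a\|+\|AV\|\|a\|\big),\label{A4}\\
\|\Pi_NB(a,c)\|\le CN^{5/2}\|a\|\|c\|.\label{A5}
\end{gather}
\end{lemma}

\begin{proof}
The sum of $|k|^{-2}$ over the non-zero horizontal frequencies with $|k|\le N$ is at most $C\log N$, and this gives \eqref{A2}. If $d=\Pi_Nd\in H$, then \eqref{A2} and \eqref{star} give
\[
\big\||V||d|\big\|\le\|\Pi_NV\|_{L^\infty}\|d\|+C\|Q_NV\|_*\|d\|_*\le C(\log N)^{1/2}\|\nabla V\|\|d\|.
\]
Duality yields \eqref{A3}. For \eqref{A4}, use $\|a\cdot\nabla V\|\le C\|a\|_*\|\nabla V\|_*$, followed by \eqref{star} and Young's inequality. For \eqref{A5}, use $|b(a,d,c)|\le\|a\|\|c\|\|\nabla d\|_{L^\infty}$ and Bernstein's inequality $\|\nabla d\|_{L^\infty}\le CN^{5/2}\|d\|$.
\end{proof}

\section{Bounds on Leray solutions}

\begin{lemma}[The energy process]\label{l.energy}
Every Leray solution admits a right-continuous adapted process $E$ satisfying \eqref{E} and $E(0)=\|u(0)\|^2$.
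\end{lemma}

\begin{proof}
The function $\Ec$ is non-increasing on a set of full measure. Hence
\[
\Ec^+(t)=\lim_{h\downarrow0}\frac1h\int_t^{t+h}\Ec\,ds
\]
exists for every $t$. It is adapted, right-continuous and non-increasing, and it equals $\Ec$ almost everywhere. Weak continuity of $u$ makes $\Ec$ lower semicontinuous, so $\Ec\le\Ec^+$ everywhere. The energy inequality from $s=0$ then gives $\Ec^+(0)=\Ec(0)$. Take $E=\|u\|^2+\Ec^+-\Ec$ and $K=\Ec(0)-\Ec^+$.
\end{proof}

\begin{lemma}[Energy estimates]\label{l.lyap}
For all $t,x\ge0$,
\begin{gather}
\Eb[E(t)\mid\Fc_0]\le e^{-\lambda t}E(0)+CG^2,\label{mean}\\
\Pb\Big(\sup_{t\ge0}\Big(\frac12\int_0^t\|\nabla u\|^2ds-CG^2t\Big)\ge E(0)+x\ \Big|\ \Fc_0\Big)\le e^{-cx/G^2}.\label{expo}
\end{gather}
\end{lemma}

\begin{proof}
Let $M'=2\int_0^\cdot\langle u,dW\rangle$. By \eqref{E},
\begin{equation}\label{lyap}
dE\le\big(-\|\nabla u\|^2+CG^2\big)dt+dM',\qquad d[M']\le CG^2\|\nabla u\|^2dt.
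\end{equation}
Since $\|\nabla u\|^2\ge\lambda E$ at almost every time, \eqref{mean} follows by localization and Fatou's lemma. The exponential martingale inequality gives \eqref{expo}.
\end{proof}

Let $z$ be the solution of
\begin{equation}\label{z}
dz+Az\,dt=f\,dt+dW,\qquad z(0)=0.
\end{equation}
It is planar, and it belongs to $C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2)$ because $B_1<\infty$. Put $y=u-z$ and $E_y=Z+\|U-z\|^2$, so that $E_y-\|y\|^2=E-\|u\|^2$. Adding \eqref{Z} to the energy equality for $U-z$ gives
\begin{equation}\label{Ey}
dE_y=-2\big(\|\nabla y\|^2+b(y+z,z,y)\big)dt-dK.
\end{equation}

\begin{lemma}[Return to small energy]\label{l.return}
Let $\delta>0$ and $S=\inf\{t\ge0:E(t)\le\delta\}$. Then
\[
\Eb\big[e^{c_*S}\mid\Fc_0\big]\le C_*(1+E(0)),
\]
with constants that also depend on $\delta$.
\end{lemma}

\begin{proof}
Let $R_0=4CG^2$, with $C$ as in \eqref{mean}. Suppose that $\|\nabla z\|\le\zeta$ on $[0,t_0]$. By \eqref{A1},
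\[
|b(y+z,z,y)|\le C\zeta\|\nabla y\|^2+C\zeta^2\|\nabla y\|.
\]
For small $\zeta$, \eqref{Ey} then gives
\[
E(t_0)\le2E_y(t_0)+2\|z(t_0)\|^2\le2e^{-\lambda t_0}E(0)+C\zeta^2.
\]
Choose $t_0$ and $\zeta$ so that $e^{-\lambda t_0}\le1/2$ and the right side is at most $\delta$ whenever $E(0)\le R_0$.

By \eqref{force} and the Cameron--Martin theorem, the law of $z$ on $C([0,t_0];H^1)$ is equivalent to a centered Gaussian measure, and such a measure charges every ball about the origin. So the event $\{\sup_{[0,t_0]}\|\nabla z\|\le\zeta\}$, which is independent of $\Fc_0$, has probability $p>0$. Set $\theta=p/(2R_0)$. We claim that, for some $\varrho<1$,
\[
\Eb\big[(1+\theta E(t_0))\mathbf 1_{\{E(t_0)>\delta\}}\mid\Fc_0\big]\le\varrho\,(1+\theta E(0)).
\]
Indeed, by \eqref{mean} the left side is at most $1+\frac34\theta E(0)$ if $E(0)\ge R_0$, and at most $1-p+\theta R_0=1-p/2$ otherwise. Iterating at the times $kt_0$ gives $\Pb(S>kt_0\mid\Fc_0)\le\varrho^k(1+\theta E(0))$, and the lemma follows.
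\end{proof}

\end{document}
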